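# A short proof of the Bijakowski–Marrama inequalities for the integral Hodge polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bijakowski and Marrama proved that the integral Hodge polygon of a $p$-divisible group with endomorphism structure lies between the Harder–Narasimhan polygon of its $p$-torsion and its Pappas–Rapoport polygon. We give a short proof in full generality. Both inequalities come from one observation: the value of a Hodge polygon at $i$ is the largest length of a quotient generated by $i$ elements. No Dieudonné modules or crystals are used.

## 1. The theorem

### Notation

Let $K$ be an extension of $\mathbb Q_p$, complete for a real valuation $v$ with $v(p)=1$, and let $R$ be its valuation ring. The valuation need not be discrete, and the residue field $k$ need not be perfect.

Let $F/\mathbb Q_p$ have degree $d=ef$, ramification index $e$, uniformiser $\pi$ and residue field $\mathbb F_q$, where $q=p^f$. Let $F_0$ be its maximal unramified subextension. Let $H$ be a $p$-divisible group over $R$ with a $\mathbb Z_p$-algebra map $\iota\colon\mathcal O_F\to\operatorname{End}(H)$. Its cotangent module $\omega$ is free of rank $\dim H$ over $R$, and is a module over $\Lambda=\mathcal O_F\otimes_{\mathbb Z_p}R$.

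A finitely presented torsion $R$-module can be written as
$$M\cong\bigoplus_{j=1}^s R/a_jR,\qquad v(a_1)\ge\dots\ge v(a_s)>0.$$
Its *length* is $\ell(M)=\sum_j v(a_j)$. Its *polygon* $P_M$ is the concave function on $[0,\infty)$ that starts at $0$, has slope $v(a_j)$ on $[j-1,j]$, and is constant after $s$.

Suppose that $K$ contains a Galois closure of $F$. Below, $\sigma$ runs over the $\mathbb Q_p$-embeddings $F_0\to K$, and $\tau$ over the $\mathbb Q_p$-embeddings $F\to K$. We write $\tau|\sigma$ if $\tau$ extends $\sigma$. Every $\Lambda$-module splits functorially as $M=\bigoplus_\sigma M_\sigma$, with $\mathcal O_{F_0}$ acting on $M_\sigma$ through $\sigma$.

Let $h_\sigma$ be the polygon of $\omega_\sigma/\pi\omega_\sigma$, and let $r_\tau$ be the dimension of the $\tau$-eigenspace of $\omega\otimes_RK$. The *integral Hodge polygon* $\operatorname{Hdg}=\operatorname{Hdg}^{\rm int}(H,\iota)$ and the *Pappas–Rapoport polygon* $\operatorname{PR}=\operatorname{PR}(H,\iota)$ are
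$$\operatorname{Hdg}(x)=\frac1f\sum_\sigma h_\sigma(x),\qquad \operatorname{PR}(x)=\frac1d\sum_\tau\min(x,r_\tau).$$
They do not change when $K$ is enlarged. For general $K$, they are defined after a finite extension.

A *group* will mean a finite flat commutative $R$-group scheme of $p$-power order, and a *subgroup* a closed flat subgroup scheme. If $G$ is a group with augmentation ideal $I$, put
$$\omega_G=I/I^2,\qquad \deg G=\ell(\omega_G),\qquad \operatorname{ht}G=\log_p|G|.$$
By [Fa, Théorème 2], $G$ has a unique filtration by subgroups whose graded pieces are semistable for the slope $\deg/\operatorname{ht}$ and have strictly decreasing slopes. The *Harder–Narasimhan polygon* $\operatorname{HN}=\operatorname{HN}(H[p],\iota)$ joins the points $(\operatorname{ht}C/d,\ \deg C/d)$, where $C$ runs over the steps of this filtration for $H[p]$.

**Theorem** (Bijakowski–Marrama [BM, Theorem 1.1]). *The number $n=\operatorname{ht}H/d$ is an integer, and*
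$$\operatorname{HN}(x)\le\operatorname{Hdg}(x)\le\operatorname{PR}(x)\qquad(0\le x\le n).$$
*All three polygons take the value $\dim H/d$ at $n$. Moreover, each $\omega_\sigma/\pi\omega_\sigma$ is generated by $n$ elements, and each $r_\tau\le n$.*

The last sentence says that no nonzero slopes are lost by restricting to $[0,n]$. In [BM] it is established while defining the polygons. We prove it along with the rest.

### Previous work

Fargues [Fa] introduced and compared the Harder–Narasimhan and Hodge polygons of a finite flat group scheme. Shen [Sh, Proposition 3.10] extended the comparison to unramified actions. Marrama [Ma, Proposition 3.14] proved $\operatorname{HN}\le\operatorname{PR}$ for ramified $F$ and discretely valued $K$. Bijakowski and Hernandez [BH, Théorème 1.3.1] proved the upper bound for a different Hodge polygon, attached to the special fibre.

The only proof of the full theorem that I know is the one in [BM]. It has three parts.

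- **The upper bound** [BM, Theorem 4.8] uses saturated sublattices indexed by sets of embeddings. It combines an inductive annihilator estimate (Lemma 3.7), a comparison of elementary divisors under injections (Lemma 4.7), and an estimate of their partial sums.
- **The lower bound** [BM, Corollary 4.4] combines Shen's proposition with Fargues' result on Harder–Narasimhan polygons of extensions [Fa, Proposition 9]. Its key input, quoted from Shen, is a bound on the number of generators of each component of a cotangent module. Shen's argument goes through an isogeny of $p$-divisible groups on the special fibre.
- **The bounds involving $n$** use the Dieudonné module of the special fibre [BM, §4.1] and the freeness over $\Lambda$ of the evaluated Dieudonné crystal [BM, Remark 3.4].

### What is new

The contribution is the proof, which simplifies each of these parts.

1. The upper bound becomes a rank count for the $\Lambda$-span of $i$ vectors (Lemma 2). Neither auxiliary lemma of [BM] is needed.
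2. Shen's generator bound is deduced from the fact that each character occurs once in the regular representation of $\mathbb F_q^\times$ (Lemma 3). The lower bound then follows without quoting any comparison of polygons.
3. The bounds involving $n$ follow from these same two lemmas, so Dieudonné theory is not needed at all.

The tools in Lemma 3, schematic closure and eigenspaces of the augmentation ideal, are Raynaud's [Ra]. Filtrations by Raynaud group schemes are also used in [Bi, §3] to study canonical subgroups. The plan for the lower bound, namely to reduce to $\pi$-torsion and count generators, is that of [BM] and [Sh]. Lemma 1 is an elementary fact for which I claim no novelty.

## 2. Standard facts used

Apart from the existence and uniqueness of the Harder–Narasimhan filtration, we use the following facts. None involves an endomorphism structure.

**(A) Modules.** A finitely generated torsion-free $R$-module is free. The length $\ell(M)$ is the valuation of the zeroth Fitting ideal of $M$. Hence length does not increase under surjections, and $\ell(\operatorname{coker}u)=v(\det u)$ for an injective endomorphism $u$ of a finite free module.

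**(B) Groups** ([Ra, §2.1], [Me, II.3.3]). Schematic closure identifies the subgroup schemes of $G_K$ with the subgroups of $G$. A homomorphism maps one subgroup into another as soon as it does so on generic fibres. Quotients by subgroups exist and are groups. For a homomorphism $u\colon G\to G''$, the sequence
$$\omega_{G''}\to\omega_G\to\omega_{\ker u}\to0$$
is exact. Finally, $\omega_{H[p]}=\omega/p\omega$.

**(C) Degree** ([Fa, Corollaire 3]). Let $G'$ be a subgroup of $G$, and let $G\to G''$ be a homomorphism of groups such that $0\to G'_K\to G_K\to G''_K\to0$ is exact. Then
$$\deg G\le\deg G'+\deg G''.$$
This is the basic property of the degree on which the construction of the Harder–Narasimhan filtration rests.

## 3. The proof

By uniqueness, the Harder–Narasimhan filtration of $H[p]$ is stable under $\mathcal O_F^\times$. It is therefore stable under $\mathcal O_F$, since every nonunit is a sum of two units. Fix this filtration.

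Heights, degrees, the $h_\sigma$ and the $r_\tau$ are unchanged by a finite extension of $K$. We may therefore assume that $K$ contains a Galois closure of $F$ and that the generic fibre of $H[p]$ is constant.

### Quotients with few generators

**Lemma 1.** *Let $M$ be a finitely presented torsion $R$-module and $i\ge0$ an integer. Then $P_M(i)$ is the largest length of a finitely presented quotient of $M$ generated by $i$ elements.*

*Proof.* Write $M=\bigoplus_{j=1}^s R/a_jR$ as in §1. Projection onto the first $\min(i,s)$ summands gives such a quotient of length $P_M(i)$.

Now let $Q$ be any such quotient. The images of the standard generators of $M$ span $Q\otimes_Rk$, which has dimension at most $i$. By Nakayama's lemma, at most $i$ of them suffice to generate $Q$. So $Q$ is a quotient of a sum of at most $i$ of the summands $R/a_jR$, and $\ell(Q)\le P_M(i)$. ∎

### The upper bound

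Let $N$ be a $\Lambda$-module that is finite free over $R$. Since $\pi^e$ is $p$ times a unit,
$$\ell(N/\pi N)=v(\det(\pi\mid N))=\frac{\operatorname{rk}_RN}{e}.\tag{1}$$

**Lemma 2.** *For every $\sigma$ and every integer $i\ge0$,*
$$h_\sigma(i)\le\frac1e\sum_{\tau|\sigma}\min(i,r_\tau).$$

*Proof.* By Lemma 1, $\omega_\sigma/\pi\omega_\sigma$ has a quotient $Q$ of length $h_\sigma(i)$ with $i$ generators. Lift these generators to $\omega_\sigma$, and let $N\subseteq\omega_\sigma$ be the $\Lambda$-module that the lifts span. It is finitely generated and torsion-free over $R$, hence free. The map $N\to Q$ is surjective and kills $\pi N$, so (1) gives
$$h_\sigma(i)\le\frac{\operatorname{rk}_RN}{e}.$$

The subspace $N\otimes_RK$ of $\omega_\sigma\otimes_RK$ is generated by $i$ elements over $F\otimes_{\mathbb Q_p}K=\prod_\tau K$. Its $\tau$-component therefore has dimension at most $\min(i,r_\tau)$, and is zero unless $\tau|\sigma$. Summing over $\tau$ proves the lemma. ∎

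### The lower bound

**Lemma 3.** *Let $D$ be a group of order $q^c$ with constant generic fibre and an action of $\mathbb F_q=\mathcal O_F/\pi$. Then each $\omega_{D,\sigma}$ is generated over $R$ by $c$ elements.*

*Proof.* The case $c=0$ is trivial. If $c>1$, let $D'$ be the schematic closure of an $\mathbb F_q$-line in $D(K)$. By (B), the sequence
$$\omega_{D/D',\sigma}\to\omega_{D,\sigma}\to\omega_{D',\sigma}\to0$$
is exact. By induction, it suffices to treat $c=1$.

In that case, let $I$ be the augmentation ideal of $D$. Define $\chi\colon\mathbb F_q^\times\to R^\times$ by $\chi(a)=\sigma([a])$, where $[a]\in\mathcal O_{F_0}$ is the Teichmüller lift. The surjection $I\to\omega_D\to\omega_{D,\sigma}$ is $\mathbb F_q^\times$-equivariant, and the action on its target is through $\chi$. Since $q-1$ is invertible in $R$, the eigenspace $I_\chi$ is a direct summand of $I$ and surjects onto $\omega_{D,\sigma}$.

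Now $I\otimes_RK$ is the space of $K$-valued functions on $D(K)\smallsetminus\{0\}$. The group $\mathbb F_q^\times$ acts simply transitively on this set, so $I\otimes_RK$ is the regular representation. Thus $I_\chi$ is free of rank one, and $\omega_{D,\sigma}$ is cyclic. ∎

**Lemma 4.** *Every $\mathcal O_F$-stable subgroup $C$ of $H[p]$ satisfies*
$$\deg C\le d\,\operatorname{Hdg}(\operatorname{ht}C/d).$$

*Proof.* First let $D\subseteq H[p]$ be a stable subgroup killed by $\pi$. By (B), $\omega_{D,\sigma}$ is a quotient of $\omega_\sigma/\pi\omega_\sigma$. By Lemma 3, it is generated by $\operatorname{ht}D/f$ elements. Applying Lemma 1 and summing over $\sigma$ gives
$$\deg D\le f\,\operatorname{Hdg}(\operatorname{ht}D/f).\tag{2}$$

Now let $C_j$ be the schematic closure of $\pi^jC(K)$, so that $C_0=C$ and $C_e=0$. Let $D_j$ be the closure of the kernel of $\pi$ on $C_j(K)$. Each $D_j$ is stable and killed by $\pi$, and
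$$0\to D_j\to C_j\xrightarrow{\ \pi\ }C_{j+1}\to0$$
is exact on generic fibres. Hence $\operatorname{ht}C=\sum_{j=0}^{e-1}\operatorname{ht}D_j$. Using (C), then (2), then the concavity of $\operatorname{Hdg}$, we obtain
$$\deg C\le\sum_{j=0}^{e-1}\deg D_j\le f\sum_{j=0}^{e-1}\operatorname{Hdg}\Bigl(\frac{\operatorname{ht}D_j}{f}\Bigr)\le ef\,\operatorname{Hdg}\Bigl(\frac{\operatorname{ht}C}{ef}\Bigr).\qquad∎$$

### Proof of the theorem

*The inequalities.* By Lemma 4, every vertex of $\operatorname{HN}$ lies on or below the concave function $\operatorname{Hdg}$. Hence $\operatorname{HN}\le\operatorname{Hdg}$ on $[0,n]$.

Averaging Lemma 2 over $\sigma$ gives $\operatorname{Hdg}\le\operatorname{PR}$ at the nonnegative integers. Both functions are affine between consecutive integers, so the inequality holds everywhere.

*The end points and the bounds involving $n$.* Since $\pi$ divides $p$, it is an isogeny of $H$, and its kernel $H[\pi]$ is finite flat. As $\pi^e$ is $p$ times a unit, $|H[\pi]|^e=|H[p]|$. Thus the $\mathbb F_q$-vector space $H[\pi](K)$ has $q^n$ elements, and $n$ is an integer.

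By (B), $\omega_{H[\pi]}=\omega/\pi\omega$. Lemma 3 therefore shows that each $\omega_\sigma/\pi\omega_\sigma$ is generated by $n$ elements. Together with (1) and Lemma 2, this gives
$$\frac1e\sum_{\tau|\sigma}r_\tau=\ell(\omega_\sigma/\pi\omega_\sigma)=h_\sigma(n)\le\frac1e\sum_{\tau|\sigma}\min(n,r_\tau).$$
It follows that $r_\tau\le n$ for every $\tau$, and that
$$\operatorname{Hdg}(n)=\operatorname{PR}(n)=\frac1d\sum_\tau r_\tau=\frac{\dim H}{d}.$$
Finally, $\operatorname{HN}(n)=\ell(\omega/p\omega)/d=\dim H/d$. ∎
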